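\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the spectrum of anomalous dimensions at large spin}
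\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit points at large spin of the first order anomalous
dimensions of operators built from a fixed number of fields: they are
exactly the sums of anomalous dimensions of smaller operators. For the
scalar $\phi^4$ model this is a conjecture of Derkachov and Manashov from
1996. Our proof covers arbitrary conformally invariant $m$-body
interactions which vanish at large spin. We also show that double-twist
operators are asymptotically complete, and we count exactly, for large
spin, the anomalous dimensions in a given interval. For this we place the
interactions in a $C^*$-algebra graded by partitions and study its
projections. In the $\phi^4$ model we deduce a gap above the one-loop zero
modes, uniform in the spin, and we find the limit points of their two-loop
anomalous dimensions.
\end{abstract}

\maketitle
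\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
At a weakly coupled critical point, the first order anomalous dimensions of
the local operators made of $n$ fields are the eigenvalues of a Hamiltonian
for $n$ identical particles, each carrying a representation of the conformal
algebra. The basic example is the scalar $\phi^4$ model in dimension
$4-\epsilon$. There the anomalous dimension of a leading twist primary with
$n$ fields and spin $\ell$ is $\epsilon/3$ times an eigenvalue of
\begin{equation}\label{eq:phi4}
(H_n\psi)(z)=\sum_{i<j}\int_0^1
\psi(\dots,sz_i+(1-s)z_j,\dots,sz_i+(1-s)z_j,\dots)\,ds
\end{equation}
on the symmetric, translation invariant, homogeneous polynomials of degree
$\ell$ in $n$ variables \cite{KW,DM1}; the arguments displayed are the
$i$-th and the $j$-th. The dimension of this space grows like $\ell^{n-2}$,
and for $n\ge4$ the full spectrum is not known in closed form.

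The idea that a large spin separates an operator into independent parts goes
back to Parisi \cite{Pa} and to Callan and Gross \cite{CG}. Kehrein \cite{Ke}
conjectured that sums of anomalous dimensions are limit points of the
spectrum, and Derkachov and Manashov proved this for \eqref{eq:phi4} by
constructing approximate eigenvectors \cite{DM1,DM2}. In
\cite[\S4]{DM2} they state the converse as a conjecture: \emph{there are no
other limit points}. It holds for $n\le3$, where the spectrum is explicit.
For $n=4$ it is supported by the exact solution at odd spin \cite{DM1} and
by the large spin analysis and numerical results of \cite{HKO}. The same
question arises in any conformal field theory. The lightcone bootstrap
produces double-twist families of operators \cite{FKPS,KZ,PQR}, and one
expects that they account for all the families present at large spin, see
\cite{HKO} and \cite[\S1]{KM}.

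We prove the conjecture for every $n$ and for every conformally invariant
interaction whose eigenvalues tend to zero at large spin. Approximate
eigenvectors cannot give such a result, since they say nothing about the
remaining eigenvalues. We view the limit points instead as an essential
spectrum, so that the conjecture becomes a theorem of HVZ type. There is no
kinetic energy here, but the algebraic form of the HVZ theorem, based on
graded $C^*$-algebras \cite{BG,ABG,DaG}, does not require one. Moreover, the
spectra which occur are countable, so the algebra contains many spectral
projections. An index argument then gives exact multiplicities, not just
the limit points.

Our theorems concern the Hamiltonians of leading order perturbation theory.
We make no claim about nonperturbative theories, about complex spin, or
about interactions which grow with the spin, as in gauge theories.

\subsection{}
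Section \ref{s:main} describes the framework and contains all the
statements. In Section \ref{s:alg} we construct the cluster algebra and show
that it is graded by the partitions of the set of particles. The central
step is Section \ref{s:proj}, where its permutation invariant projections
are reduced to projections which describe free clusters. The general
theorems are deduced in Section \ref{s:spec}, and Section \ref{s:zero}
treats the zero modes of \eqref{eq:phi4}. The passage from leading twist to
bounded twist in any dimension is carried out in the Appendix.

\subsection{Notations}
We write $L(E,F)$ for the bounded operators between two Hilbert spaces,
$L(E)=L(E,E)$, and $\Sp(T)$ for the spectrum of $T$. Projections in Hilbert
spaces are orthogonal, and $1_I$ is the indicator function of $I$. We set
$[n]=\{1,\dots,n\}$ and $(a)_m=a(a+1)\cdots(a+m-1)$. The symmetric group of
$[n]$ is $S_n$, and $X^\Gamma$ is the space of vectors of $X$ fixed by a
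group $\Gamma$. All series are formal, and real exponents are allowed. A
\emph{finite sum} in $q$ is a finite linear combination of real powers of
$q$ with integer coefficients.

\section{Collinear framework: main results}\label{s:main}

\subsection{The Hamiltonians}
For $j>0$ let $D_j$ be the Hilbert space with orthonormal basis
$(e_m)_{m\ge0}$ on which $\mathfrak{sl}_2$ acts by
\[
L_0e_m=(j+m)e_m,\qquad L_+e_m=\sqrt{(m+1)(2j+m)}\,e_{m+1},\qquad L_-=L_+^*.
\]
A \emph{module} is an orthogonal sum $X$ of such spaces, only finitely many
of which have $j$ below any given bound. The eigenvalues of $L_0$ are called
\emph{weights} and the vectors killed by $L_-$ \emph{primaries}. Let $M(X)$
be the Hilbert space of primaries and $M_h(X)$ its finite dimensional
subspace of weight $h$. A tensor product of modules is a module, because
\begin{equation}\label{eq:cg}
D_a\otimes D_b=\textstyle\bigoplus_{\ell\ge0}D_{a+b+\ell}.
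\end{equation}
An \emph{intertwiner} of $X$ is a bounded operator $T$ which commutes with
$\mathfrak{sl}_2$. To give $T$ is to give a bounded family of operators
$T_h\in L(M_h(X))$, and $\|T\|=\sup_h\|T_h\|$.

\begin{definition}
An intertwiner $T$ \emph{decays} if $\|T_h\|\to0$ as $h\to\infty$. The
decaying intertwiners form a closed ideal $\sK(X)$ in the algebra of all
intertwiners.
\end{definition}

Fix a nonzero finite sum $V$ of spaces $D_j$ and set $\cH_n=V^{\otimes n}$.
For each $m\ge1$ let $v_m\in\sK(\cH_m)$ be self-adjoint and commute with
$S_m$. If $A\subset[n]$ has $m$ elements, $v_A$ denotes $v_m$ acting on the
factors labelled by $A$. Our Hamiltonians are
\begin{equation}\label{eq:H}
H_n=\sum_{\emptyset\ne A\subset[n]}v_A .
\end{equation}

\begin{example}
Take $V=D_{1/2}$ with $e_m=z^m$, let $v_2$ be the projection of
$V\otimes V$ onto $D_1$, and let the other $v_m$ vanish. This is
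\eqref{eq:phi4}. The $O(N)$ model corresponds to $V=D_{1/2}\otimes\C^N$. If
$V=D_j$ and $v_2$ is given by any real null sequence in the decomposition
\eqref{eq:cg}, we get the leading twist $n$-body problem in anti-de Sitter
space considered in \cite{KM}. When $V=D_j$, a primary of spin $\ell$ in
$\cH_n$ has weight $nj+\ell$.
\end{example}

Let $\Pi$ be the projection onto the symmetric tensors. We choose an
orthonormal basis $\cB_n$ of $\Pi M(\cH_n)$ which diagonalizes $L_0$ and
$H_n$. An element $\cO\in\cB_n$ has a particle number $n(\cO)=n$, a weight
$h(\cO)$, and an \emph{anomalous dimension} $\gamma(\cO)$, which is its
eigenvalue for $H_n$.

\subsection{Limit points}
Let $\Lambda_n$ be the set of limits of sequences $\gamma(\cO_i)$ with
$\cO_i\in\cB_n$ and $h(\cO_i)\to\infty$. This is the essential spectrum of
$H_n$ on $\Pi M(\cH_n)$. In particular an eigenvalue of infinite
multiplicity counts as a limit point, as it must already for $n=2$ in
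\eqref{eq:phi4}. The whole spectrum on this space is
$\Sigma_n=\gamma(\cB_n)\cup\Lambda_n$.

An \emph{$n$-particle channel of length $k\ge1$} is an ordered $k$-tuple
$(\cO_1,\dots,\cO_k)$ of elements of $\bigcup_m\cB_m$ with
$\sum n(\cO_i)=n$. Its \emph{energy} is $\sum\gamma(\cO_i)$. Let $\Theta_n$
be the set of energies of the $n$-particle channels of length at least two.

\begin{theorem}\label{th:hvz}
For every $n$ the set $\Sigma_n$ is countable and
\[
\Lambda_n=\Theta_n=\bigcup_{0<m<n}(\Sigma_m+\Sigma_{n-m}).
\]
\end{theorem}

For \eqref{eq:phi4}, the inclusion $\Theta_n\subset\Lambda_n$ is the result
of \cite{DM2} and the equality is the conjecture made there. In that model
$\Sigma_1=\{0\}$, $\Sigma_2=\{0,1\}$, and $\Sigma_3$ consists of $0$, $1$
and the numbers $1+2(-1)^\ell/(\ell+1)$. Thus
$\Lambda_4=\Sigma_3\cup\{2\}$ and $\Lambda_5=\Sigma_4\cup(1+\Sigma_3)$.

\subsection{Completeness of the double-twist operators}
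The tensor product of the modules generated by $\cO_1$ and $\cO_2$ contains,
up to a phase, one unit primary of weight $h(\cO_1)+h(\cO_2)+\ell$. Its
symmetrization $[\cO_1\cO_2]_\ell$ is called a \emph{double-twist operator}.

\begin{theorem}\label{th:comp}
For $n\ge2$ and $\varepsilon>0$ there is $h_0$ with the following property.
Every $\cO\in\cB_n$ with $h(\cO)\ge h_0$ is at distance less than
$\varepsilon$ from the linear span of the $[\cO_1\cO_2]_\ell$ which have the
same particle number and weight as $\cO$ and satisfy
$|\gamma(\cO_1)+\gamma(\cO_2)-\gamma(\cO)|<\varepsilon$.
\end{theorem}

\subsection{Multiplicities}
Given $n$, a \emph{window} is a bounded open interval $I$ whose endpoints
are not in $\Sigma_n$. Let $N_n(h,I)$ be the number of $\cO\in\cB_n$ with
$h(\cO)=h$ and $\gamma(\cO)\in I$.

\begin{theorem}\label{th:count}
Let $I$ be a window which meets $\Sigma_n$ and let $k$ be the largest length
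of an $n$-particle channel with energy in $I$. Then the number $\nu$ of such
channels of length $k$ is finite, and there is a finite sum $R$ such that
\begin{equation}\label{eq:count}
\sum_hN_n(h,I)\,q^h=\frac{R(q)}{\prod_{i=2}^k(1-q^i)},\qquad R(1)=\nu .
\end{equation}
If $k=2$ and $h$ is large, $N_n(h,I)$ is the number of unordered pairs
$\{\cO_1,\cO_2\}$ forming such a channel for which $h-h(\cO_1)-h(\cO_2)$ is
an integer, required to be even when $\cO_1=\cO_2$.
\end{theorem}

If $V=D_j$, it follows that $N_n(nj+\ell,I)$ is a quasi-polynomial in $\ell$
for large $\ell$. For $k\ge3$ the pole at $q=1$ has strictly the highest
order, hence
\[
N_n(nj+\ell,I)\sim\frac{\nu\,\ell^{k-2}}{k!\,(k-2)!}.
\]
For example, take \eqref{eq:phi4} with $n=4$ and a window which contains $1$
but not $0$. The longest channels are the three orderings of
$(\phi^2,\phi,\phi)$ and we get $\ell/2$, in agreement with
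\cite[\S5]{DM1}.

The lower order terms are determined by the next theorem. We work with
series in monomials $t^nq^hy^\gamma$ which, for any given $n$, contain
finitely many terms with $h$ below any bound. By induction on $n$, there are
unique integers $b(n,h,\gamma)$ such that
\begin{equation}\label{eq:fock}
1+\sum_{n\ge1}\sum_{\cO\in\cB_n}\frac{t^nq^{h(\cO)}y^{\gamma(\cO)}}{1-q}
=\prod_{n,h,\gamma}\ \prod_{i\ge0}\big(1-t^nq^{h+i}y^\gamma\big)^{-b(n,h,\gamma)}.
\end{equation}
This represents the interacting spectrum as a free Fock space with
$b(n,h,\gamma)$ elementary primaries of type $(n,h,\gamma)$, negative
multiplicities being allowed.

\begin{theorem}\label{th:fock}
We have $b(n,h,\gamma)=0$ if $\gamma\notin\Sigma_n$. For each $n$ and each
window $I$,
\[
\sum_{\gamma\in I}b(n,h,\gamma)=0\quad\text{for all large }h.
\]
\end{theorem}

So in any window the elementary primaries of large spin cancel. Since
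$N_n(h,I)-\sum_{\gamma\in I}b(n,h,\gamma)$ is computed from the spectra with
fewer than $n$ particles, these spectra give the exact value of $N_n(h,I)$
for large $h$.

\subsection{Zero modes in the $\phi^4$ model}\label{ss:zero}
In this subsection $H_n$ is the operator \eqref{eq:phi4}. Its kernel $\cZ_n$
in $\Pi\cH_n$ is the closure of the set of symmetric polynomials divisible
by $\prod_{i<j}(z_i-z_j)^2$ \cite{KW}. The proportion of primaries of spin
$\ell$ which lie in $\cZ_n$ tends to one. Theorem \ref{th:hvz} alone would
allow other eigenvalues to approach zero, but this does not happen.

\begin{theorem}\label{th:gap}
For each $n$ there is $\delta_n>0$ such that every nonzero eigenvalue of
\eqref{eq:phi4} on symmetric polynomials is at least $\delta_n$, whatever
the spin.
\end{theorem}

Let $w$ act on the summand $D_{1+\ell}$ of $V\otimes V$ as a real number
$w_\ell$, with $w_\ell\to0$. Let $K_n$ be the compression of
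$W_n=\sum_{i<j}w_{\{i,j\}}$ to $\cZ_n$.

\begin{theorem}\label{th:two}
Theorems \ref{th:hvz}, \ref{th:comp} and \ref{th:count} remain true if each
$\cB_m$ is replaced by an orthonormal basis of $M(\cZ_m)$ which diagonalizes
$L_0$ and $K_m$, and $\gamma$ by the eigenvalue of $K_m$.
\end{theorem}

\begin{remark}
The case $w_\ell=1/\ell(\ell+1)$, $\ell\ge1$, describes the second order in
$\epsilon$. Indeed, by the computation in \cite[\S\S3--4]{Ke}, a zero mode
which is a traceless symmetric $O(N)$ tensor has anomalous dimension
$n\gamma_\phi-\epsilon^2\kappa(N+6)/(N+8)^2+O(\epsilon^3)$, where
$\gamma_\phi$ is that of the field and $\kappa$ is an eigenvalue of $K_n$.
For these operators, Theorem \ref{th:two} proves the two-loop form of
Kehrein's conjecture together with its converse.
\end{remark}

\subsection{Operators of bounded twist}\label{ss:twist}
Let $d\ge3$. By \emph{multiplet} we mean a nontrivial irreducible unitary
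lowest weight representation of $\mathfrak{so}(d,2)$. Its \emph{twist} is
the least eigenvalue of $\vartheta=\Delta-J$, where $\Delta$ generates the
dilatations and $J$ the rotations of a fixed plane.

Let $\mathcal V$ be a finite sum of multiplets and let $v_m$ be Hermitian
operators on the algebraic tensor powers $\mathcal V^{\otimes m}$ which
commute with $\mathfrak{so}(d,2)$ and $S_m$. Decompose
$\mathcal V^{\otimes m}$ into multiplets on which $v_m$ is a scalar. We
assume that, for all $\vartheta_0$ and $\varepsilon>0$, this scalar exceeds
$\varepsilon$ in modulus on only finitely many multiplets of twist at most
$\vartheta_0$. Define $H_n$ by \eqref{eq:H} and decompose
$\Sym^n\mathcal V$ into multiplets on which $H_n$ is a scalar, their
anomalous dimension.

\begin{theorem}\label{th:twist}
Fix $n$ and $\vartheta_0$. The limit points of the anomalous dimensions of
the $n$-particle multiplets of twist at most $\vartheta_0$ are exactly the
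sums $\gamma_1+\dots+\gamma_k$, $k\ge2$, of anomalous dimensions of
multiplets whose particle numbers add up to $n$ and whose twists add up to
at most $\vartheta_0$.
\end{theorem}

This applies to the full four dimensional one-loop operator of the $\phi^4$
model, for which $v_2$ is the projection onto the multiplet of $\phi^2$
\cite{KW,Li}.

\section{The cluster algebra}\label{s:alg}

\subsection{Overlapping clusters}
The only estimate we need is the decay of a Racah coefficient. It could be
extracted from the classical explicit formulas, but a direct proof is short.

\begin{lemma}\label{lm:cg}
Let $\sum_{i=0}^\ell c_i\,e_{\ell-i}\otimes e_i$ be a unit primary in
$D_a\otimes D_b$. For fixed $a,b,i$ there is $C>0$ such that
$|c_i|\sim C\,2^{-\ell}\ell^{\,b+i-1/4}$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Since the vector is killed by $L_-$, we have
\begin{equation}\label{eq:rec}
\frac{|c_{i+1}|^2}{|c_i|^2}=\frac{(\ell-i)(2a+\ell-i-1)}{(i+1)(2b+i)} .
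\end{equation}
Set $s=2a+2b-1$. The Chu--Vandermonde identity gives
\[
|c_0|^{-2}={}_2F_1(-\ell,1-2a-\ell;2b;1)=\frac{(\ell+s)_\ell}{(2b)_\ell}
=\frac{\Gamma(2b)\,\Gamma(2\ell+s)}{\Gamma(\ell+s)\,\Gamma(\ell+2b)} .
\]
Stirling's formula yields $|c_0|^2\sim C4^{-\ell}\ell^{2b-1/2}$. By
\eqref{eq:rec}, each step $i\mapsto i+1$ multiplies $|c_i|$ by a factor
asymptotic to a positive multiple of $\ell$.
\end{proof}

\begin{proposition}\label{pr:overlap}
Let $X,Y,Z$ be modules, $S\in\sK(X\otimes Y)$ and $T\in\sK(Y\otimes Z)$.
Then $(1\otimes T)(S\otimes1)\in\sK(X\otimes Y\otimes Z)$.
\end{proposition}

\begin{proof}
By density we may assume $S_h=0$ and $T_h=0$ for large $h$. Decompose
$X,Y,Z$ into irreducible summands and their pairwise products by
\eqref{eq:cg}. Then $S=P'S$ and $T=TQ'$, where $P'$ and $Q'$ are finite sums
of projections onto summands of these decompositions. It suffices to show
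that the product $QP$ of one term from each sum decays. This product is zero
unless the two terms involve the same summand of $Y$. So we may assume that
$X=D_a$, $Y=D_b$, $Z=D_c$ and that $P$, $Q$ are the projections onto
$D_{a+b+p}\otimes D_c$ and $D_a\otimes D_{b+c+r}$.

Let $h=a+b+c+\ell$ with $\ell\ge p,r$. The ranges of $P_h$ and $Q_h$ are
spanned by unit primaries $u$ and $u'$. Thus $Qu=\rho u'$ with
$|\rho|=\|(QP)_h\|$. Let $f\in D_b\otimes D_c$ be a unit primary of weight
$b+c+r$ and set $\eta=e_{\ell-r}\otimes f$. Since $Q\eta=\eta$,
\[
|\langle\eta,u\rangle|=|\rho|\,|\langle\eta,u'\rangle| .
\]
Lemma \ref{lm:cg} in $D_a\otimes D_{b+c+r}$, with $i=0$, gives
$|\langle\eta,u'\rangle|\sim C2^{-\ell}\ell^{\,b+c+r-1/4}$. On the other
hand, $\eta$ belongs to
$D_a\otimes D_b\otimes\operatorname{span}(e_0,\dots,e_r)$. By the same lemma
in $D_{a+b+p}\otimes D_c$, the component of $u$ in this subspace has norm
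$O(2^{-\ell}\ell^{\,c+r-1/4})$. Hence $\rho=O(\ell^{-b})$.
\end{proof}

\subsection{The grading}
We fix $n$. The letters $\sigma,\tau,\rho$ will denote partitions of $[n]$,
and $|\sigma|$ the number of blocks. We write $\sigma\le\tau$ when $\tau$
refines $\sigma$. The least element $o$ has one block, and
$\sigma\wedge\tau$ is the finest partition refined by both $\sigma$ and
$\tau$. Let $\Gamma_\sigma$ be the stabilizer of $\sigma$ in $S_n$, let
$S_\sigma\subset\Gamma_\sigma$ be the subgroup which preserves each block,
and let $\Pi_\sigma$ be the projection onto $\cH_n^{S_\sigma}$.

For $\emptyset\ne A\subset[n]$ let $\sK_A$ be the algebra
$\sK(V^{\otimes A})$ acting on $\cH_n$. We have
\begin{equation}\label{eq:AB}
\sK_A\sK_B\subset\sK_{A\cup B}\quad\text{if }A\cap B\ne\emptyset .
\end{equation}
For nested sets this is the ideal property, and otherwise it is Proposition
\ref{pr:overlap}. Note that $1\in\sK_{\{i\}}$, because $M(V)$ is finite
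dimensional.

\begin{definition}
$\sC(\sigma)$ is the closed linear span of the products
$\prod_{B\in\sigma}T_B$ with $T_B\in\sK_B$. The \emph{cluster algebra} is
$\sC=\sum_\sigma\sC(\sigma)$.
\end{definition}

Set $M_\sigma=\bigotimes_{B\in\sigma}M(V^{\otimes B})$, and let $x_B$ be the
operator $L_+$ of the cluster $B$. Applying polynomials in the $x_B$ to
$M_\sigma$ identifies, weight by weight,
\begin{equation}\label{eq:free}
\cH_n\cong\C[x_B:B\in\sigma]\otimes M_\sigma ,
\end{equation}
where each $x_B$ has weight one. The algebra $\sC(\sigma)$ acts on the
second factor only. Restriction to $M_\sigma$ identifies it with the algebra
of compact operators on $M_\sigma$ which preserve the weight of each
cluster. In particular, the elements of finite rank on $M_\sigma$ are dense
in $\sC(\sigma)$.

\begin{theorem}\label{th:grad}
We have $\sC(\sigma)\sC(\tau)\subset\sC(\sigma\wedge\tau)$, and the algebras
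$\sC(\sigma)$ are linearly independent.
\end{theorem}

\begin{proof}
Multiply $\prod_{B\in\sigma}T_B$ by an element of $\sK_A$. The $T_B$
commute, so by \eqref{eq:AB} the result lies in $\sC(\sigma')$, where
$\sigma'$ is obtained by merging the blocks which meet $A$. Doing this for
each $A\in\tau$ proves the first assertion.

Suppose that $\sum_\tau T_\tau=0$ with $T_\tau\in\sC(\tau)$ not all zero.
Choose $\sigma$ with $T_\sigma\ne0$ and $k=|\sigma|$ maximal. If
$\tau\ne\sigma$ and $T_\tau\ne0$, then $\tau$ does not refine $\sigma$, so
$|\sigma\wedge\tau|<k$. Therefore
$T_\sigma^*T_\sigma\in\sum_{|\rho|<k}\sC(\rho)$. Let $\cH_n(c)$ be the span
of the vectors of weight at most $c$. By \eqref{eq:free},
$T_\sigma^*T_\sigma$ is a norm limit of operators $G$ whose rank on
$\cH_n(c)$ is $O(c^{k-1})$.

Now take a weight vector $u\in M_\sigma$, $u\ne0$, with
$T_\sigma^*T_\sigma u=\lambda u$ and $\lambda>0$. Then
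$T_\sigma^*T_\sigma=\lambda$ on $\C[x_B]\otimes u$, and the intersection of
this space with $\cH_n(c)$ has dimension asymptotic to $c^k/k!$. Each $G$
therefore kills a nonzero vector of it, so
$\|T_\sigma^*T_\sigma-G\|\ge\lambda$. This is a contradiction.
\end{proof}

\subsection{Cluster morphisms}
A finite sum of $C^*$-algebras with the two properties of Theorem
\ref{th:grad} is a graded $C^*$-algebra. We use the following standard
facts, see \cite{BG}, \cite[\S8.4]{ABG} or \cite[\S3.1]{DaG}: the sum $\sC$
is closed, as is each partial sum, and the linear map $\sP_\sigma$ which is
the identity on $\sC(\tau)$ for $\tau\ge\sigma$ and zero on the other
components is a $*$-homomorphism. Here $\sC$ and $\sP_\sigma$ are unital,
and conjugation by $s\in S_n$ transforms $\sP_\sigma$ into $\sP_{s\sigma}$.

The spaces $\sJ_k=\sum_{|\sigma|\le k}\sC(\sigma)$ are closed ideals, with
$\sJ_0=0$, $\sJ_1=\sK(\cH_n)$ and $\sJ_n=\sC$. If $T\in\sJ_k$ and
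$|\sigma|=k$, then $\sP_\sigma T$ is the component of $T$ in $\sC(\sigma)$.
Hence
\begin{equation}\label{eq:filt}
\sJ_{k-1}=\{T\in\sJ_k:\sP_\sigma T=0\text{ for all }|\sigma|=k\}.
\end{equation}
Every partition other than $o$ refines one with two blocks. So for $n\ge2$
the common kernel in $\sC$ of the $\sP_\sigma$ with $|\sigma|=2$ is
$\sK(\cH_n)$. An injective $*$-homomorphism being isometric, we get
\begin{equation}\label{eq:ess}
\limsup_{h\to\infty}\|T_h\|=\max_{|\sigma|=2}\|\sP_\sigma T\|,\qquad T\in\sC.
\end{equation}

The operator $v_A$ lies in the component whose blocks are $A$ and
singletons. Thus $H_n\in\sC$ and
\begin{equation}\label{eq:Hs}
\sP_\sigma H_n=H_\sigma:=\sum_{B\in\sigma}H_B,\qquad
H_B=\sum_{\emptyset\neq A\subset B}v_A .
\end{equation}
We apply the $\sP_\sigma$ entrywise to matrices over $\sC$.

\begin{lemma}\label{lm:count}
If $F$ is a finite dimensional Hilbert space, every self-adjoint element of
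$\sC\otimes L(F)$ has countable spectrum.
\end{lemma}

\begin{proof}
We treat $T\in\sJ_k\otimes L(F)$ by induction on $k$. For $|\sigma|=k$ the
operator $\sP_\sigma T$ is compact on $M_\sigma\otimes F$, so
$Y=\{0\}\cup\bigcup_{|\sigma|=k}\Sp(\sP_\sigma T)$ is compact and countable.
Let $f=\dist(\cdot,Y)$. By \eqref{eq:filt} we have
$f(T)\in\sJ_{k-1}\otimes L(F)$, so $f(\Sp(T))$ is countable. Each level set
of $f$ is countable too.
\end{proof}

\section{Invariant projections}\label{s:proj}

\subsection{Reduction to free clusters}

\begin{definition}
An \emph{invariant projection} is a projection $E\in\sC\otimes L(F)$ which
commutes with the diagonal action of $S_n$ on $\cH_n\otimes F$, where $F$ is
a finite dimensional unitary representation of $S_n$. It has \emph{order at
most $k$} if $E\in\sJ_k\otimes L(F)$. Two such projections $E,E'$ are
\emph{equivalent} if $E=UU^*$ and $E'=U^*U$ for some $S_n$-equivariant
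$U\in\sC\otimes L(F',F)$. The \emph{character} of $E$ is
\[
\ch E=\sum_hq^h\dim\big(E(M_h(\cH_n)\otimes F)\big)^{S_n}.
\]
\end{definition}

The character is additive on orthogonal sums and takes the same value on
equivalent projections.

Let $E$ have order at most $k$. For $|\sigma|=k$ the operator
$e_\sigma=\sP_\sigma E$ is a projection in $\sC(\sigma)\otimes L(F)$. It is
compact on $M_\sigma\otimes F$, so
\[
X_\sigma=e_\sigma(M_\sigma\otimes F)
\]
is a finite dimensional representation of $\Gamma_\sigma$. We set
\[
E^\sharp=\bigoplus_{|\sigma|=k}e_\sigma\quad\text{on}\quad
\bigoplus_{|\sigma|=k}\cH_n\otimes F ,
\]
where $S_n$ also permutes the summands. This is an invariant projection of
order at most $k$. It describes $k$ free clusters with finitely many
internal states.

The next result is an equivariant and elementary form of the fact that the
$K$-theory of a graded $C^*$-algebra is generated by that of its components,
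cf.\ \cite{Ma}.

\begin{proposition}\label{pr:index}
There are invariant projections $E_1\le E$ and $E_2\le E^\sharp$ of order at
most $k-1$ such that $E-E_1$ and $E^\sharp-E_2$ are equivalent. One may take
\begin{equation}\label{eq:E1}
E-E_1=\chi\Big(\sum_{|\sigma|=k}Ee_\sigma E\Big)
\end{equation}
with a continuous function $\chi$ such that $\chi(0)=0$.
\end{proposition}

\begin{proof}
Define an equivariant row matrix $T$ over $\sJ_k\otimes L(F)$ by
$T(\xi_\sigma)_\sigma=\sum_\sigma Ee_\sigma\xi_\sigma$. Then
$T=ETE^\sharp$ and
\[
TT^*=\sum_\sigma Ee_\sigma E,\qquad T^*T=(e_\sigma Ee_\tau)_{\sigma,\tau}.
\]
For $|\rho|=k$ we have $\sP_\rho E=e_\rho$ and
$\sP_\rho e_\sigma=\delta_{\rho\sigma}e_\rho$. Consequently
\begin{equation}\label{eq:top}
\sP_\rho(TT^*)=\sP_\rho E,\qquad\sP_\rho(T^*T)=\sP_\rho E^\sharp .
\end{equation}
By Lemma \ref{lm:count} there is $c\in(0,1)$ outside the spectra of $TT^*$
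and $T^*T$. Let $\chi$ be a continuous function equal to $1_{(c,\infty)}$ on
these spectra and near $0$ and $1$. Set $E_1=E-\chi(TT^*)$ and
$E_2=E^\sharp-\chi(T^*T)$. These are invariant subprojections of $E$ and
$E^\sharp$, and they have order at most $k-1$ by \eqref{eq:top} and
\eqref{eq:filt}. The equivalence is given by $U=Tg(T^*T)$ with
$g(x)=x^{-1/2}\chi(x)$.
\end{proof}

\subsection{Rationality of the characters}
For $k\ge1$ let $\sR_k$ be the group of series $R(q)/\prod_{i=2}^k(1-q^i)$
with $R$ a finite sum, and let $\sR_0=0$. The map $\mu_k$ which sends such a
series to $R(1)$ is additive on $\sR_k$ and vanishes on $\sR_{k-1}$.

\begin{proposition}\label{pr:rat}
If $E$ has order at most $k$, then $\ch E\in\sR_k$ and
$\ch E-\ch E^\sharp\in\sR_{k-1}$. Moreover,
\begin{equation}\label{eq:mu}
\mu_k(\ch E)=\sum_\sigma\frac{k!}{[\Gamma_\sigma:S_\sigma]}
\dim X_\sigma^{S_\sigma},
\end{equation}
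where $\sigma$ runs over representatives of the $S_n$-orbits of partitions
with $k$ blocks.
\end{proposition}

\begin{proof}
Proposition \ref{pr:index} gives $\ch E-\ch E^\sharp=\ch E_1-\ch E_2$. By
induction on $k$, it suffices to show that $\ch E^\sharp$ belongs to $\sR_k$
and satisfies \eqref{eq:mu}. By \eqref{eq:free}, the invariant vectors in
the range of $E^\sharp$ form the module
\begin{equation}\label{eq:inv}
\bigoplus_\sigma\big(\C[x_1,\dots,x_k]\otimes X_\sigma\big)^{\Gamma_\sigma},
\end{equation}
with one $\sigma$ from each orbit. The group $\Gamma_\sigma$ permutes the
variables through the subgroup $\Gamma_\sigma/S_\sigma$ of $S_k$.

By Chevalley's theorem \cite{Ch}, the graded representation
$\C[x_1,\dots,x_k]$ of $S_k$ is isomorphic to
$\C[x_1,\dots,x_k]^{S_k}\otimes Y$, where $Y$ is a graded copy of the
regular representation. The symmetric polynomials have Hilbert series
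$\prod_{i=1}^k(1-q^i)^{-1}$, and counting primaries instead of all weight
vectors multiplies a series by $1-q$. Hence $\ch E^\sharp\in\sR_k$, with
numerator the weight series of the finite dimensional space
$\bigoplus_\sigma(Y\otimes X_\sigma)^{\Gamma_\sigma}$. Finally, $S_\sigma$
acts trivially on $Y$, and $Y$ is a sum of $k!/[\Gamma_\sigma:S_\sigma]$
regular representations of $\Gamma_\sigma/S_\sigma$. This gives
\eqref{eq:mu}.
\end{proof}

\subsection{The connected character}
A \emph{chain of length $r\ge0$} is a sequence of partitions
$o=\sigma_0<\sigma_1<\dots<\sigma_r$; necessarily $r<n$. For a matrix $T$
over $\sC$ let $T^{(r)}$ be the direct sum of the $\sP_{\sigma_r}T$ over all
chains of length $r$. We let $S_n$ permute the chains. If $E$ is an
invariant projection, so is $E^{(r)}$, and we define
\[
\ch^{\mathrm c}E=\sum_{r\ge0}(-1)^r\ch E^{(r)}.
\]

\begin{proposition}\label{pr:conn}
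For every invariant projection $E$, the series $\ch^{\mathrm c}E$ is a
finite sum.
\end{proposition}

\begin{proof}
The map $T\mapsto T^{(r)}$ preserves sums, products, adjoints and
equivariance. So $\ch^{\mathrm c}$ is additive and takes the same value on
equivalent projections. By Proposition \ref{pr:index} and induction on the
order $k$, it suffices to consider $E^\sharp$.

Apart from zero summands, $(E^\sharp)^{(r)}$ is the direct sum of the
$e_\sigma$ over the pairs formed by a partition $\sigma$ with $k$ blocks and
a chain of length $r$ with $\sigma_r\le\sigma$. If $k=1$, only $r=0$ occurs
and $\ch^{\mathrm c}E^\sharp=\ch E^\sharp\in\sR_1$. If $k\ge2$, then
$\sigma\ne o$. Appending $\sigma$ to the chain is then an equivariant
bijection from the pairs whose chain ends strictly below $\sigma$ onto those
whose chain ends at $\sigma$. It keeps $e_\sigma$ and increases the length
by one. Hence $\ch^{\mathrm c}E^\sharp=0$.
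\end{proof}

\section{The spectrum at large spin}\label{s:spec}

\subsection{Limit points and multiplicities}
Call a bounded open interval \emph{regular} if its endpoints are outside the
spectrum of $H_n$ on the whole space $\cH_n$. By Lemma \ref{lm:count} the
regular intervals form a basis of the topology of $\mathbb R$. If $I$ is
regular, $1_I(H_n)$ is an invariant projection with $F=\C$, and
$\sP_\sigma1_I(H_n)=1_I(H_\sigma)$.

By \eqref{eq:Hs}, the vectors $\bigotimes_{B\in\sigma}\cO_B$ with
$\cO_B\in\cB_{|B|}$ form an orthonormal basis of $\Pi_\sigma M_\sigma$, and
they are eigenvectors of $H_\sigma$ with eigenvalues
$\sum_B\gamma(\cO_B)$. However, $H_\sigma$ may have further eigenvalues in
$I$ which belong to other symmetry types. We remove them first.

\begin{lemma}\label{lm:bose}
Let $I$ be regular, let $1\le k\le n$, and assume that no $n$-particle
channel of length greater than $k$ has its energy in $I$. Then there is an
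invariant projection $E\in\sJ_k$ such that
\begin{equation}\label{eq:bose}
(\sP_\tau E)\Pi_\tau=1_I(H_\tau)\Pi_\tau\quad\text{for all }\tau .
\end{equation}
\end{lemma}

\begin{proof}
The projection $1_I(H_n)\in\sJ_n$ satisfies \eqref{eq:bose}. Suppose that
$E\in\sJ_m$ satisfies it and that $m>k$. For $|\sigma|=m$ the hypothesis
gives $e_\sigma\Pi_\sigma=1_I(H_\sigma)\Pi_\sigma=0$. If $\sigma\ge\tau$,
then $\Pi_\tau=\Pi_\sigma\Pi_\tau$, so $e_\sigma\Pi_\tau=0$. Since
$\sP_\tau E$ commutes with $\Pi_\tau$, we obtain
\[
\sP_\tau\Big(\sum_{|\sigma|=m}Ee_\sigma E\Big)\Pi_\tau
=\sum_{|\sigma|=m,\ \sigma\ge\tau}(\sP_\tau E)\,e_\sigma\Pi_\tau\,(\sP_\tau E)=0 .
\]
By \eqref{eq:E1} this implies $\sP_\tau(E-E_1)\Pi_\tau=0$. Thus
$E_1\in\sJ_{m-1}$ also satisfies \eqref{eq:bose}, and we may iterate.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:hvz} and \ref{th:count}]
Let $I$ be a regular interval which contains the energy of some
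$n$-particle channel, and let $k$ be the largest length of such a channel.
Take $E$ from Lemma \ref{lm:bose}. With $\tau=o$, \eqref{eq:bose} gives
\[
\ch E=\sum_hN_n(h,I)q^h .
\]
For $|\sigma|=k$ it shows that $X_\sigma^{S_\sigma}$ has as a basis the
vectors $\bigotimes_B\cO_B$ with energy in $I$, so there are finitely many
of them. The integer $k!/[\Gamma_\sigma:S_\sigma]$ is the number of distinct
orderings of the list of block sizes of $\sigma$. Hence the right hand side
of \eqref{eq:mu} equals $\nu$, and Proposition \ref{pr:rat} yields
\eqref{eq:count}.

If $k=2$, then $\ch E-\ch E^\sharp$ is a finite sum. The module
\eqref{eq:inv} has one summand for each unordered pair $\{\cO_1,\cO_2\}$ as
in the statement. With $h_i=h(\cO_i)$, this summand is
$D_{h_1}\otimes D_{h_2}$ if $\cO_1\ne\cO_2$, and
$\Sym^2D_{h_1}=\bigoplus_{\ell\text{ even}}D_{2h_1+\ell}$ if $\cO_1=\cO_2$.
So all the conclusions of Theorem \ref{th:count} hold for $I$.

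Since $\nu>0$, the series \eqref{eq:count} is a finite sum if and only if
$k=1$. An interval containing no channel energy contains no
$\gamma(\cO)$ with $\cO\in\cB_n$. Therefore a regular interval contains
$\gamma(\cO)$ for infinitely many $\cO\in\cB_n$ if and only if it meets
$\Theta_n$. This proves that $\Lambda_n$ is the closure of $\Theta_n$.

We now use induction on $n$, starting from $\Lambda_1=\Theta_1=\emptyset$.
If $\Lambda_m=\Theta_m$ for $m<n$, then $\Sigma_m$ is the set of energies of
all $m$-particle channels. Hence
$\Theta_n=\bigcup_{0<m<n}(\Sigma_m+\Sigma_{n-m})$, which is compact, and so
$\Lambda_n=\Theta_n$. Together with Lemma \ref{lm:count}, this proves
Theorem \ref{th:hvz}.

In particular all $n$-particle channel energies lie in $\Sigma_n$. By moving
the endpoints of a window slightly, we get a regular interval with the same
intersection with $\Sigma_n$. Thus Theorem \ref{th:count} holds for all
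windows.
\end{proof}

\subsection{Eigenvectors}

\begin{proof}[Proof of Theorem \ref{th:comp}]
Finitely many regular intervals of length less than $\varepsilon$ cover
$\Sigma_n$, so we may assume that $\gamma(\cO)$ lies in one of them, $I$.
Set $E=1_I(H_n)$ and $S=\sum_{|\sigma|=2}1_I(H_\sigma)$. If $|\tau|=2$, then
$\sP_\tau S\ge1_I(H_\tau)=\sP_\tau E$. Inversion reverses the order of
positive invertible operators, hence for $\lambda>0$
\[
0\le\sP_\tau\big(E(1+\lambda S)^{-1}E\big)\le(1+\lambda)^{-1}.
\]
The projection onto $\ker S$ is at most $(1+\lambda S)^{-1}$ and $E\cO=\cO$.
So, with $h=h(\cO)$,
\[
\dist\big(\cO,SM_h(\cH_n)\big)^2\le\big\|\big(E(1+\lambda S)^{-1}E\big)_h\big\| .
\]
Choose $\lambda$ with $(1+\lambda)^{-1}<\varepsilon^2$. By \eqref{eq:ess}
the distance is less than $\varepsilon$ for large $h$.

Since $\Pi\cO=\cO$, the same bound holds for the distance to
$\Pi SM_h(\cH_n)$. Now $\Pi1_I(H_\sigma)=\Pi1_I(H_\sigma)\Pi_\sigma$. The
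range of $1_I(H_\sigma)\Pi_\sigma$ is the sum of the tensor products of the
modules generated by pairs $\cO_1,\cO_2$, placed on the two blocks of
$\sigma$, with $\gamma(\cO_1)+\gamma(\cO_2)\in I$. Hence $\Pi SM_h(\cH_n)$
is contained in the span of the required double-twist operators.
\end{proof}

\subsection{The Fock space formula}
For a series $Z=\sum_\omega z_\omega\omega$ with integer coefficients in the
monomials $\omega=t^nq^hy^\gamma$, $n\ge1$, set
$\cF(Z)=\prod_\omega(1-\omega)^{-z_\omega}-1$. The map $\cF$ is a bijection
of the set of these series. If $Z$ is the character of a graded space $X$,
then $\cF(Z)$ is that of $\bigoplus_{k\ge1}\Sym^kX$. We shall invert $\cF$
by an alternating sum over chains, a device from Joyal's theory of species
\cite{Jo}.

\begin{proof}[Proof of Theorem \ref{th:fock}]
Let $1+Z$ be the left hand side of \eqref{eq:fock}. Thus $Z$ is the
character of $\bigoplus_{n\ge1}\Pi\cH_n$, graded by $n$, $L_0$ and $H_n$,
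and
\[
(1-q)\,\cF^{-1}(Z)=\sum b(n,h,\gamma)\,t^nq^hy^\gamma .
\]
Let $Z_r$ be the series whose part of degree $n$ in $t$ is the character of
the $S_n$-invariant vectors in $\bigoplus\cH_n$. Here the sum is over the
chains of length $r$, and each summand is graded by $L_0$ and
$H_{\sigma_r}$. We claim that
\begin{equation}\label{eq:iter}
\cF^p(Z)=\sum_{r\ge0}\binom prZ_r\qquad(p\ge0).
\end{equation}
Indeed, let $Y_m$, $m\ge1$, be graded representations of $S_m$, and write
$Y_B$ for the copy of $Y_{|B|}$ labelled by $B$. Each $\Gamma_\sigma$ is a
product of wreath products. Hence the $S_n$-invariant vectors in
$\bigoplus_\sigma\bigotimes_{B\in\sigma}Y_B$ form the $n$-particle part of
the symmetric algebra of $\bigoplus_mY_m^{S_m}$. Apply this $p$ times,
starting from $Y_m=\cH_m$. We find that $\cF^p(Z)$ has the same description
as $Z_p$, with weakly increasing sequences
$o\le\sigma_1\le\dots\le\sigma_p$ in place of chains. Deleting repetitions
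gives a chain, and the $r$ places of strict increase can be chosen in
$\binom pr$ ways. This proves \eqref{eq:iter}.

Denote the right hand side of \eqref{eq:iter} by $G(p)$ for every integer
$p$. In degree $n$ only $r<n$ contributes, so the coefficients of $G(p+1)$
and of $\cF(G(p))$ are polynomials in $p$. They agree for $p\ge0$, hence
also for $p=-1$. Therefore
\[
\cF^{-1}(Z)=G(-1)=\sum_{r\ge0}(-1)^rZ_r .
\]
The stabilizer of a chain contains $S_{\sigma_r}$. So the exponents of $y$
in the part of degree $n$ of $Z_r$ are channel energies, and they lie in
$\Sigma_n$. This is the first assertion. For the second we may now assume
$I$ regular. Then
\[
\sum_h\sum_{\gamma\in I}b(n,h,\gamma)\,q^h=\ch^{\mathrm c}1_I(H_n),
\]
which is a finite sum by Proposition \ref{pr:conn}.
\end{proof}

\section{Zero modes}\label{s:zero}

In this section $H_n$ is given by \eqref{eq:phi4}.

\subsection{The gap}
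The projection $v_2$ replaces the coefficients of a homogeneous polynomial
in two variables by their mean. So it kills exactly the polynomials which
vanish for $z_1=z_2$. Since $H_n$ is a sum of such projections, a symmetric
polynomial is in its kernel if and only if it is divisible by
$\prod_{i<j}(z_i-z_j)$, and then by the square of this product. We recover
the description of $\cZ_n$ recalled in \S\ref{ss:zero}. Counted by degree,
the zero modes have the generating series
\[
A(t)=\sum_{n\ge0}\frac{q^{n(n-1)}t^n}{(1-q)\cdots(1-q^n)} .
\]
This is a Rogers--Ramanujan series, and comparing coefficients gives
$A(t)=A(qt)+tA(q^2t)$.

\begin{lemma}\label{lm:rr}
For each $n$ we have $\sum_{i=0}^{n-1}b(n,h-i,0)=0$ for all large $h$.
\end{lemma}

\begin{proof}
Set $\beta(n,\ell)=b(n,n/2+\ell,0)$; only integers $\ell\ge0$ occur. All the
exponents of $y$ in \eqref{eq:fock} are nonnegative. Keeping the terms with
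$\gamma=0$ and replacing $tq^{1/2}$ by $t$, we get
$A(t)=\prod_{n,\ell}\prod_{i\ge0}(1-t^nq^{\ell+i})^{-\beta(n,\ell)}$. Hence
\[
B(t):=\frac{A(t)}{A(qt)}
=\prod_{n,\ell}(1-t^nq^{\ell})^{-\alpha(n,\ell)},\qquad
\alpha(n,\ell)=\sum_{i=0}^{n-1}\beta(n,\ell-i).
\]
The functional equation of $A$ reads $B(t)=1+t/B(qt)$. By induction, the
coefficient of each power of $t$ in $B$ is a polynomial in $q$. A second
induction on $n$ shows that $\alpha(n,\ell)=0$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
We use induction on $n$; the case $n=1$ is trivial. As $\Sigma_n$ is
countable, we may choose $\delta>0$ such that $\delta\notin\Sigma_n$ and
$\Sigma_m\cap(0,\delta]=\emptyset$ for all $m<n$. Let $a(h)\ge0$ be the
number of $\cO\in\cB_n$ of weight $h$ with $0<\gamma(\cO)<\delta$.

By Theorem \ref{th:fock}, the factors of \eqref{eq:fock} with fewer than $n$
particles have $\gamma=0$ or $\gamma>\delta$. So they do not contribute to
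the coefficient of $t^ny^\gamma$ when $0<\gamma<\delta$, and
$a(h)=\sum_{0<\gamma<\delta}b(n,h,\gamma)$. Theorem \ref{th:fock} for the
window $(-1,\delta)$ then gives $a(h)=-b(n,h,0)$ for large $h$. By Lemma
\ref{lm:rr}, $\sum_{i=0}^{n-1}a(h-i)=0$ for large $h$. The terms are
nonnegative, so they vanish. Thus only finitely many eigenvalues lie in
$(0,\delta)$.
\end{proof}

\subsection{The second order}

\begin{proof}[Proof of Theorem \ref{th:two}]
Fix $n$ and let $\delta=\min_{m\le n}\delta_m$. We shall realize the $K_m$
with $m\le n$ as the low energy part of Hamiltonians of the form
\eqref{eq:H}. Choose a real even integrable function $g$ such that
$\hat g(x)=\int g(s)e^{isx}ds$ equals $1$ at $0$ and vanishes for
$|x|\ge\delta$. For $m\le n$ and $\lambda>0$ set
\[
W'_m=\int g(s)\,e^{isH_m}W_me^{-isH_m}\,ds,\qquad H'_m=\lambda H_m+W'_m .
\]
These are self-adjoint, permutation invariant elements of the $m$-particle
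cluster algebra. Operators on different clusters commute, so \eqref{eq:Hs}
for $H_m$ and $W_m$ gives $\sP_\sigma H'_m=\sum_{B\in\sigma}H'_B$. Define
recursively
\[
v'_m=H'_m-\sum_{\emptyset\ne A\subsetneq[m]}v'_A .
\]
By induction on $m$, $v'_m$ belongs to the cluster algebra and is killed by
all $\sP_\sigma$ with $|\sigma|=2$, hence it decays. So the $H'_m$ are of
the form \eqref{eq:H}.

Between eigenvectors of $H_m$ with eigenvalues $x$ and $x'$, the matrix
elements of $W'_m$ are those of $W_m$ multiplied by $\hat g(x-x')$. By
Theorem \ref{th:gap}, $H'_m$ leaves $\cZ_m$ invariant and equals $K_m$
there. On the orthogonal complement of $\cZ_m$ in $\Pi\cH_m$ we have
$H'_m\ge\lambda\delta-C$, where $C=\max_{m\le n}\|W'_m\|$. Complete the
given bases of $M(\cZ_m)$ to eigenbases for $H'_m$.

An $n$-particle channel made of zero modes has its energy in $[-nC,nC]$. Any
other has energy at least $\lambda\delta-nC$. Choose $\lambda$ with
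$\lambda\delta>2nC+2$. Then the channels of $H'_n$ with energy in
$[-nC-1,nC+1]$, including those of length one, are exactly the channels of
$K_n$. The three theorems for $H'_n$, restricted to this range of energies,
are the required statements.
\end{proof}

\section{Appendix: bounded twist}

We prove Theorem \ref{th:twist}. The operator $\vartheta$ commutes with the
collinear subalgebra $\mathfrak{sl}_2\subset\mathfrak{so}(d,2)$, in which
$L_0=(\Delta+J)/2$ and $L_+$ is a translation generator. The unitarity
bounds give $\Delta\pm J\ge(d-2)/2>0$ on each multiplet. A multiplet is
obtained from a finite dimensional space by applying the commuting
translation generators. These have a basis consisting of $L_+$ and of
elements which increase $\vartheta$ by $1$ or $2$. Therefore the part of a
multiplet where $\vartheta\le\vartheta_0$ is, after completion, a finite sum
of spaces $D_j$ with $j>0$. It is nonzero exactly when the twist is at most
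$\vartheta_0$.

Let $V$ be this part of $\mathcal V$; we may assume $V\ne0$. As $\vartheta$
is additive and positive, the subspace $\{\vartheta\le\vartheta_0\}$ of
$\mathcal V^{\otimes m}$ lies in $V^{\otimes m}$. Let $v'_m$ be equal to
$v_m$ on this subspace and to zero on its orthogonal complement in
$V^{\otimes m}$. By our assumption and the preceding paragraph, $v'_m$
decays. The corresponding Hamiltonian $H'_m$ commutes with $\vartheta$ and
equals $H_m$ where $\vartheta\le\vartheta_0$.

On $V^{\otimes n}$ the operator $\vartheta$ is a sum of one-body terms and
has finitely many eigenvalues. Set $C=\sum_A\|v'_A\|$ and choose $\lambda>0$
such that distinct eigenvalues differ by more than $2\lambda C$. We apply
Theorem \ref{th:hvz} to the Hamiltonians $\vartheta+\lambda H'_m$, with
bases which diagonalize both terms. Each limit point and each channel energy
has the form $\theta+\lambda\gamma$, with $\theta$ an eigenvalue of
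$\vartheta$ on $V^{\otimes n}$ and $|\gamma|\le C$, and this representation
is unique. Hence the limit points of $H_n$ on the symmetric collinear
primaries with $\vartheta\le\vartheta_0$ are exactly the sums
$\gamma_1+\dots+\gamma_k$, $k\ge2$, over the $n$-particle channels whose
total $\vartheta$ is at most $\vartheta_0$.

Each multiplet of twist at most $\vartheta_0$ contributes a finite, nonzero
number of such collinear primaries. They all have the anomalous dimension of
the multiplet, and the least value of $\vartheta$ among them is its twist.
So neither the set of limit points nor the set of sums changes when
collinear primaries are replaced by multiplets. \qed

\end{document}
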